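\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newcommand{\bo}[1]{\boldsymbol{#1}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Transient fluctuation theorems for marginal currents\\ and admissible initial ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the currents along an arbitrary subset of the chords of a Markov jump process obey an exact fluctuation theorem at finite time, and from which initial ensembles. Polettini and Esposito [J. Stat. Mech. (2014) P10033] gave a sufficient condition: all chords are observed, and the process starts from the equilibrium of the spanning tree. We replace it by two linear conditions on the initial ensemble, which allow the unobserved dynamics to be dissipative or even irreversible. They are sufficient for all values of the observed rates. Barring one degeneracy, treated separately, they are also necessary for almost all values. We further prove that a fluctuation relation valid at one time is valid at all times, and that for generic rates the equilibrium ensemble of Polettini and Esposito is the only possible one. As an example we study a network where the relation fails after relaxation to the hidden steady state, but holds exactly from a nonstationary ensemble.
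\end{abstract}

\section{Introduction}

The fluctuation theorem (FT) for the currents compares the probabilities of opposite outcomes of one and the same counting experiment. For Markov jump processes it descends from the symmetry of Lebowitz and Spohn \cite{lebowitz}. Andrieux and Gaspard \cite{andrieux} proved it in the long-time limit for Schnakenberg's currents \cite{schnak}, which flow along the chords of a spanning tree. Following Ref.\,\cite{cuetara}, Polettini and Esposito \cite{pe} showed that it is exact at all times if the system is first left to equilibrate with its chords removed. Rao and Esposito \cite{rao} extended this to time-dependent rates. These results require a complete set of currents and one particular preparation.

When only some chords are observed the currents are called marginal, and the FT generally fails. Finite-time relations have been recovered by modifying the experiment. One can compare with an auxiliary dynamics \cite{shiraishi,marginal,effective}; the hidden time reversal of Refs.\,\cite{marginal,effective} gives back the ordinary FT when the unobserved transitions satisfy detailed balance. One can stop the clock after a fixed number of visible transitions \cite{beat,garilli}. One can also count completed or loop-erased cycles instead of currents \cite{jia,pietzonka,jiang}. For the unmodified experiment, conditions for the FT have been studied at long times. Barato and Chetrite \cite{barato} analyzed symmetric currents that differ from the entropy production, and Faggionato and Silvestri \cite{faggionato} characterized the symmetry for the displacement on quasi one-dimensional lattices. To our knowledge, no necessary and sufficient condition is available at finite time, and the possible initial ensembles have not been classified even for complete sets.

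In this paper we give such a condition, for any number of observed chords and any irreducible hidden dynamics. It contains the theorem of Ref.\,\cite{pe} and its extension to detailed-balanced hidden networks. It also shows that the prescription common to these results, to disconnect the observed transitions and wait, is not the general one: some networks satisfy the FT only if they are \emph{not} allowed to relax. Our methods are closest to those of Pemmasani \cite{pemmasani}, who asks what the law of the occupation times reveals about a generator. There it is shown that one time determines all times, which suggested our Theorem~\ref{th:one}. That work also passes from a Perron root to a characteristic polynomial, as we do in Sec.\,\ref{factor}, and combines bordered principal minors with lumping, as we do in the Appendix.

Sec.\,\ref{note} states the results and Sec.\,\ref{ex1} introduces the example. Sec.\,\ref{tools} collects the algebraic tools, and Sec.\,\ref{results} contains the proofs. In Sec.\,\ref{ex2} we return to the example, and then we conclude. The degenerate case is treated in Appendix~\ref{appendix}.

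\section{\label{note}An overview of the relations and of their conditions}

Consider a Markov jump process with stationary rates on a finite set $X$, with multiple edges allowed. The observer monitors $k$ \emph{visible} edges $e_\alpha : x_\alpha \to y_\alpha$, $x_\alpha\neq y_\alpha$, with forward rates $a_\alpha>0$ and backward rates $b_\alpha>0$. Their endpoints form the set $V$ of visible states. All other transitions are \emph{hidden}. They define a generator $\Hd$, whose off-diagonal entry $w_{xx'}$ is the hidden rate from $x'$ to $x$. We only assume that $\Hd$ is irreducible. If all transitions are reversible, this means that the visible edges are some of the chords of a spanning tree. The steady state $\pi$ of $\Hd$ and the numbers
\begin{equation}
Q_\alpha := \ln \frac{a_\alpha \pi_{x_\alpha}}{b_\alpha \pi_{y_\alpha}}
\end{equation}
are known as the stalling state and the effective affinities \cite{marginal,effective}.

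Let $J_\alpha$ be the net number of jumps along $e_\alpha$, and let $P_t(\bo{J})$ be the law of these currents at time $t$ when the initial state is drawn from an ensemble $p$. The FT at time $t$ with affinities $\bo{F}\in\mathbb{R}^k$ reads
\begin{equation}
P_t(\bo{J}) = e^{\bo{F}\cdot\bo{J}}\, P_t(-\bo{J}) \qquad \text{for all } \bo{J}\in\mathbb{Z}^k. \label{eq:ft}
\end{equation}

Our conditions involve the Laplace transforms of the hidden propagator and of the hidden evolution of $p$,
\begin{equation}
G(s) := (s-\Hd)^{-1}, \qquad g(s) := G(s)\,p .
\end{equation}
Their entries are rational functions of $s$, positive for $s>0$. We call $p$ \emph{admissible} if, for all $s>0$,
\begin{align}
g_{x_\alpha}/\pi_{x_\alpha} &= g_{y_\alpha}/\pi_{y_\alpha} && \text{for every visible edge}, \label{eq:B}\\
G_{xx'}\,g_{x'} &= G_{x'x}\,g_{x} && \text{for all } x,x'\in V. \label{eq:R}
\end{align}
After clearing denominators these are finitely many linear equations for $p$. The admissible ensembles therefore form a convex polytope, possibly empty, which does not depend on the visible rates.

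Both conditions can be read off the hidden process started from $p$. Eq.\,(\ref{eq:B}) says that the populations at the two ends of a visible edge keep a constant ratio. As for Eq.\,(\ref{eq:R}), $g_{x'}/G_{x'x'}$ and $G_{xx'}/G_{xx}$ are the Laplace transforms of the first-passage times from $p$ to $x'$ and from $x'$ to $x$. Hence the time needed to visit two visible states in succession must have the same law in both orders. A related symmetry of closed tours is studied in Ref.\,\cite{busiello}.

\begin{theorem}\label{th:suff}
If $p$ is admissible, then Eq.\,(\ref{eq:ft}) holds with $\bo{F}=\bo{Q}$, at all times and for all visible rates.
\end{theorem}

\begin{theorem}\label{th:one}
For any rates, any $p$ and any $\bo{F}$, if Eq.\,(\ref{eq:ft}) holds at one time $t>0$, then it holds at all times.
\end{theorem}

To state the converse, we call two distinct visible edges a \emph{blind pair} if, for all $s$, neither $G_{xx'}/\pi_x$ nor $G_{x'x}/\pi_{x'}$ depends on the choice of an end $x$ of the first edge and an end $x'$ of the second. At large $s$, $G_{xx'}$ decays as $s^{-1-d}$, with $d$ the hidden distance from $x'$ to $x$. Thus blind pairs never occur in a bipartite graph, or between edges that share a state.

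\begin{theorem}\label{th:nec}
Fix the hidden generator and the location of the visible edges, and suppose that there is no blind pair. Then there is a nonzero polynomial $\mathcal{P}(\bo{a},\bo{b})$ with the following property. If $\mathcal{P}(\bo{a},\bo{b})\neq0$, and Eq.\,(\ref{eq:ft}) holds at these visible rates for some $p$, $\bo{F}$ and $t>0$, then $p$ is admissible and $\bo{F}=\bo{Q}$. For $k=1$ one can take $\mathcal{P}=1$.
\end{theorem}

Here the hidden rates may be fine-tuned in any way, and the ensemble and the affinities may be adapted to the visible rates. For generic hidden rates the criterion becomes topological. By a hidden path we mean a sequence of distinct states connected by hidden transitions.

\begin{theorem}\label{th:top}
Fix a graph whose hidden transitions are all reversible. If any two visible states are joined by exactly one hidden path, then $\pi$ is admissible for all rates. For almost all hidden rates, and then for almost all visible rates, there is no other case: Eq.\,(\ref{eq:ft}) at some $t>0$ requires both this property and $p=\pi$.
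\end{theorem}

\section{\label{ex1}Example: a molecule with a hidden driven cycle}

We first check the conditions by hand on a small model. A molecule has three conformations $0,1,2$, and can be occupied ($+$) or empty ($-$):
\begin{equation}
\begin{array}{c}\xymatrix@R=16pt{
 & 0_+ \ar@{-}[dl] \ar@{-}[dr] & \\
1_+ \ar@{-}[rr] \ar@{-}[d] & & 2_+ \ar@{=>}[d]^{e_2} \\
1_- \ar@{-}[rr] \ar@/^1pc/@{=>}[u]^{e_1} & & 2_- \\
 & 0_- \ar@{-}[ul] \ar@{-}[ur] & }\end{array} \label{eq:ladder}
\end{equation}
The double arrows are the visible edges, which exchange particles with two monitored reservoirs. The plain edges are hidden. All hidden rates equal $1$, except those of $0_\pm\to1_\pm$, which equal $\mu\geq0$, with $\mu\neq1$. Each triangle is then a hidden cycle of affinity $\pm\ln\mu$, and for $\mu=0$ it contains an irreversible step.

The restriction of $G(s)$ to $V=\{1_\pm,2_\pm\}$ is the inverse of the Schur complement $\Lambda(s)$, obtained from $s-\Hd$ by eliminating $0_\pm$. With $\sigma:=s+1+\mu$, the nonzero off-diagonal entries of $-\Lambda$ are the effective rates
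\begin{equation}
\tilde w_{2_\pm 1_\pm} = \frac{\sigma+1}{\sigma}, \qquad
\tilde w_{1_\pm 2_\pm} = \frac{\sigma+\mu}{\sigma}, \qquad
\tilde w_{1_\pm 1_\mp} = 1 .
\end{equation}
The matrix $\Lambda^{-1}\diag(g)$ is symmetric exactly when $\Lambda\,\diag(g)$ is. So Eq.\,(\ref{eq:R}) is the detailed balance condition
\begin{equation}
\tilde w_{xx'}(s)\, g_{x'}(s) = \tilde w_{x'x}(s)\, g_x(s). \label{eq:db}
\end{equation}

The stalling state has $g=\pi/s$. It violates Eq.\,(\ref{eq:db}), because the ratio $(\sigma+\mu)/(\sigma+1)$ depends on $s$. Take instead the uniform ensemble $p_x=1/6$, which is not stationary under $\Hd$. Solving $(s-\Hd)g=p$ gives
\begin{equation}
g_{0_\pm} = \frac{s+3}{6s(\sigma+1)}, \qquad
g_{1_\pm} = \frac{\sigma+\mu}{6s(\sigma+1)}, \qquad
g_{2_\pm} = \frac{1}{6s}.
\end{equation}
Both Eq.\,(\ref{eq:B}) and Eq.\,(\ref{eq:db}) hold, so the uniform ensemble is admissible. Its relaxation compensates the different delays that the hidden cycle imposes on the passages $1\to2$ and $2\to1$.

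\section{\label{tools}Tools: Resolvent and spectrum of the tilted generator}

\subsection{Reduction to the ends of the visible edges}

The generating function of the currents is
\begin{equation}
Z_t(z) := \sum_{\bo{J}} P_t(\bo{J}) \prod_\alpha z_\alpha^{J_\alpha} = \one^T e^{t\Lg(z)}p ,
\end{equation}
where $\one$ is the vector of ones. The tilted generator $\Lg(z)$ is the full generator with $a_\alpha$, $b_\alpha$ replaced by $a_\alpha z_\alpha$, $b_\alpha/z_\alpha$ off the diagonal. Define the involution
\begin{equation}
z_\alpha^\ast := e^{-F_\alpha}/z_\alpha ,
\end{equation}
and let a star on any function denote evaluation at $z^\ast$. Then Eq.\,(\ref{eq:ft}) is equivalent to $Z_t=Z_t^\ast$.

We label by $i,j$ the $2k$ ends of the visible edges, repeating a state if it belongs to several edges. We write $i\in\alpha$ for an end of $e_\alpha$, $\bar i$ for the opposite end, and $\delta_i$ for a unit vector. Let
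\begin{equation}
\Gamma_{ij} := G_{ij}/\pi_i, \qquad \gamma_i := g_i/\pi_i ,
\end{equation}
and let $\Gamma_{\alpha\beta}$ be the $2\times2$ blocks of $\Gamma$. Since $\Hd$ is irreducible, $s\Gamma_{ij}\to1$ as $s\to0$. In this notation, $p$ is admissible if and only if
\begin{equation}
\gamma_i=\gamma_{\bar i} \ \text{ for all } i, \quad\text{and}\quad \Gamma\,\diag(\gamma) \text{ is symmetric}. \label{eq:adm}
\end{equation}
The visible rates enter through a block-diagonal matrix $m$. In the basis $(x_\alpha,y_\alpha)$ its blocks are
\begin{equation}
m_\alpha := \begin{pmatrix} -A_\alpha & \eta_\alpha \\ \xi_\alpha & -B_\alpha \end{pmatrix}, \qquad
\begin{aligned} A_\alpha &:= a_\alpha\pi_{x_\alpha}, & \xi_\alpha &:= A_\alpha z_\alpha,\\
B_\alpha &:= b_\alpha\pi_{y_\alpha}, & \eta_\alpha &:= B_\alpha/z_\alpha . \end{aligned}
\end{equation}
Each block has rank one, because $\xi_\alpha\eta_\alpha=A_\alpha B_\alpha$. If $E$ is the $|X|\times2k$ matrix that maps each end to its state, then $\Lg(z)=\Hd+E\,m\,E^T\diag(\pi)^{-1}$. Expanding the resolvent of $\Lg$ around that of $\Hd$, and using $\one^TG=\one^T/s$, we obtain
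\begin{align}
\hat Z(s,z) := \one^T(s-\Lg)^{-1}p &= \frac{1+f(m;\gamma)}{s}, & f(m;\gamma) &:= \one^T m\,(I-\Gamma m)^{-1}\gamma, \\
\chi(s,z) := \det(s-\Lg) &= \det(s-\Hd)\,D(m), & D(m) &:= \det(I-\Gamma m).
\end{align}
Here $\hat Z$ is the Laplace transform of $Z_t$. For $\bo{F}=\bo{Q}$ the involution exchanges $\xi_\alpha$ and $\eta_\alpha$, that is, it transposes $m$. Therefore the FT at all times with $\bo{F}=\bo{Q}$ is equivalent to
\begin{equation}
f(m;\gamma)=f(m^T;\gamma), \label{eq:fsym}
\end{equation}
as an identity between rational functions of $s$ and $z$.

\subsection{\label{factor}Factorization of the characteristic polynomial}

A determinant is affine in the entries of a rank-one perturbation. Hence every minor of $s-\Lg(z)$ contains each $z_\alpha$ only with the powers $-1,0,1$. In particular this is true of $\chi$ and of the numerator $\psi:=\chi\hat Z$.

For positive $z$, let $\theta(z)$ be the Perron root of $\Lg(z)$. It is a simple eigenvalue, hence analytic in $z$. Factor $\chi$ into polynomials that are monic in $s$ and irreducible over the field $\mathbb{C}(z)$. By Gauss's lemma their coefficients are Laurent polynomials in $z$. By analyticity one factor, $\chi_1$, vanishes identically at $s=\theta(z)$.

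Edge $e_\alpha$ can be closed into a cycle by hidden transitions, in either direction. The Perron root is at least the geometric mean of the entries of $\Lg(z)$ along a cycle, minus the largest escape rate. So $\theta$ diverges both as $z_\alpha\to\infty$ and as $z_\alpha\to0$. A monic polynomial with bounded coefficients has bounded roots, hence $\chi_1$ contains a positive and a negative power of every $z_\alpha$. Highest powers add under multiplication, and so do lowest powers. This leaves no room for $z$ in the other factors:
\begin{equation}
\chi(s,z)=\chi_0(s)\,\chi_1(s,z), \label{eq:factor}
\end{equation}
where $\chi_1$ is irreducible and its extreme powers of each $z_\alpha$ are exactly $\pm1$.

\section{\label{results}Results: Necessary and sufficient conditions}

\subsection{\label{suff}Transient FT from an admissible ensemble}

Let $\gamma$ be any positive vector that satisfies Eq.\,(\ref{eq:adm}). Define
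\begin{equation}
S := \diag(\gamma)^{-1}\,\Gamma, \qquad M := m\,\diag(\gamma).
\end{equation}
Expanding in powers of $m$ we find
\begin{equation}
f(m;\gamma) = \sum_{n\geq0}\one^T M(SM)^n\one =: \phi_S(M). \label{eq:phi}
\end{equation}
By the first condition in Eq.\,(\ref{eq:adm}), $\diag(\gamma)$ commutes with $m$, so transposing $m$ transposes $M$. By the second, $S$ is symmetric. Each term of the series is a number, and taking its transpose gives $\phi_S(M)=\phi_S(M^T)$. This is Eq.\,(\ref{eq:fsym}), and Theorem~\ref{th:suff} is proven.

If $\Hd$ satisfies detailed balance then $\Gamma$ is symmetric, and $p$ is admissible exactly when $(e^{t\Hd}p)_x/\pi_x$ is the same for all $x\in V$ at each time. This is so for $p=\pi$. When the hidden graph is a tree, the $Q_\alpha$ are the cycle affinities and we recover the theorem of Ref.\,\cite{pe}. Even then there can be other solutions. If the tree is a star with identical arms and the chords connect its tips, one may start from the central state alone.

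\subsection{\label{one}From one time to all times}

We use a classical fact: exponentials of algebraic functions, no two of which differ by a constant, are linearly independent over the algebraic functions.\footnote{Take a relation with the least number of terms and normalize it to $1+\sum_l r_le^{h_l}=0$. Its partial derivatives are shorter relations, so their coefficients vanish and each $r_le^{h_l}$ is a nonzero constant. Then $e^{h_l}$ is algebraic. But on a generic complex line the nonconstant function $h_l$ has a pole on its compact Riemann surface, and there $e^{h_l}$ has an essential singularity.}

In a small ball around a generic positive $z$, the roots $\theta_l(z)$ of $\chi_1$ are simple, analytic, and distinct from the roots of $\chi_0$. The same holds for $\chi_1^\ast$. Inverting the Laplace transform $\hat Z=\psi/(\chi_0\chi_1)$ gives
\begin{equation}
Z_t(z) = r_0(t,z)+\sum_l r_l(z)\,e^{t\theta_l(z)}, \qquad r_l=\frac{\psi}{\chi_0\,\partial_s\chi_1}\bigg|_{s=\theta_l}. \label{eq:res}
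\end{equation}
The term $r_0$ comes from the roots of $\chi_0$ and is rational in $z$. No $\theta_l$ is constant, because $\chi_1$ is irreducible and depends on $z$. No two of them differ by a constant $c\neq0$, because irreducibility would give $\chi_1(s+c,z)=\chi_1(s,z)$. Finally, the residue at the Perron root is positive, since the Perron eigenvectors are.

Now suppose that $Z_t=Z_t^\ast$ at one $t>0$. The Perron term of $Z_t$ must be cancelled by a term of $Z_t^\ast$, so $\theta-c$ is a root of $\chi_1^\ast$ for some constant $c$. By irreducibility, $\chi_1^\ast(s,z)=\chi_1(s+c,z)$. Applying the involution once more gives $\chi_1(s,z)=\chi_1(s+2c,z)$. Hence $c=0$ and
\begin{equation}
\chi=\chi^\ast. \label{eq:chisym}
\end{equation}
By linear independence the two residues at $\theta$ must now agree. So $\psi-\psi^\ast$ vanishes at $s=\theta$, and is divisible by $\chi_1$. Counting powers as in Eq.\,(\ref{eq:factor}), the quotient does not depend on $z$. It is also odd under the involution, so it vanishes. Thus $\hat Z=\hat Z^\ast$, which proves Theorem~\ref{th:one}.

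\subsection{\label{aff}The affinities, and the case of a single current}

We turn to Theorem~\ref{th:nec}, beginning with one visible edge $x\to y$. Then
\begin{equation}
D = 1+A\Gamma_{xx}+B\Gamma_{yy}-\xi\,\Gamma_{xy}-\eta\,\Gamma_{yx}, \qquad
f = \frac{(\xi-A)\gamma_x+(\eta-B)\gamma_y}{D}. \label{eq:single}
\end{equation}
Eq.\,(\ref{eq:chisym}) requires $A\Gamma_{xy}=e^{F}B\Gamma_{yx}$ for all $s$. The limit $s\to0$ gives $F=Q$, and consequently $\Gamma_{xy}=\Gamma_{yx}$. Eq.\,(\ref{eq:fsym}) then reduces to $(\xi-\eta)(\gamma_x-\gamma_y)=0$. So $p$ is admissible, and the theorem holds for $k=1$ at all rates.

The asymptotic symmetry $\theta=\theta^\ast$ also implies Eq.\,(\ref{eq:chisym}), since $\chi_1$ and $\chi_1^\ast$ then share a root. Therefore, whenever a single edge current obeys the asymptotic FT, $\pi$ is admissible and the relation extends to all times. The condition $\Gamma_{xy}=\Gamma_{yx}$ is the counterpart of the independence between direction and duration of a step, familiar from Refs.\,\cite{faggionato,meer,harunari}.

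For several edges we first show that $\bo{F}$ is fixed by the rates. Expand $\chi$ over families of disjoint cycles, and collect the terms proportional to $z_\alpha$ and free of the other counting variables. A family can use a visible edge in both directions only as a cycle of length two. So the cycle that contains $e_\alpha$ is closed by a hidden path, and the highest power of $s$ comes from the shortest such paths. If they have length $d$, the leading term is
\begin{equation}
-a_\alpha z_\alpha\,(\Hd^{d})_{x_\alpha y_\alpha}\,s^{|X|-d-1}.
\end{equation}
The same reasoning applies to $1/z_\alpha$, with the hidden distance $d'$ in the opposite direction. Hence Eq.\,(\ref{eq:chisym}) forces $d=d'$ and
\begin{equation}
e^{F_\alpha}=\rho_\alpha\,\frac{a_\alpha}{b_\alpha}, \qquad \rho_\alpha:=\frac{(\Hd^{d})_{x_\alpha y_\alpha}}{(\Hd^{d'})_{y_\alpha x_\alpha}} .
\end{equation}

With this value of $\bo{F}$, the coefficients of $\chi-\chi^\ast$ in $s$ and $z$ are polynomials in the visible rates. If one of them is nonzero, we take it as $\mathcal{P}$. The FT is then impossible where $\mathcal{P}\neq0$, and there is nothing more to prove.

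From now on we may assume that Eq.\,(\ref{eq:chisym}) holds identically in the visible rates. Switching off all visible edges but one, we find as above that $\bo{F}=\bo{Q}$. Hence
\begin{equation}
D(m)=D(m^T). \label{eq:Dsym}
\end{equation}
The physical blocks are the matrices $m_\alpha=u_\alpha v_\alpha^T$ where $u_\alpha$ has signs $(-,+)$ and $v_\alpha$ has signs $(+,-)$. Such vectors form an open set, so Eq.\,(\ref{eq:Dsym}) holds whenever all blocks have rank at most one.

\subsection{\label{nec}Necessity for several currents}

The remaining difficulty is that $p$ may depend on the visible rates, so we cannot expand Eq.\,(\ref{eq:fsym}) in their powers. Instead we regard it as a linear system for $\gamma$, and bound its rank at unphysical points where it can be solved.

\paragraph{Pairs of edges.} Keep only two blocks $\alpha\neq\beta$, and let $K_{\alpha\beta}:=v_\alpha^T\Gamma_{\alpha\beta}u_\beta$. Then $D=(1-K_{\alpha\alpha})(1-K_{\beta\beta})-K_{\alpha\beta}K_{\beta\alpha}$, and transposition exchanges $u$ with $v$. By Eq.\,(\ref{eq:Dsym}), $K_{\alpha\alpha}$ and $K_{\alpha\beta}K_{\beta\alpha}$ are invariant under this exchange. Setting $u_\alpha=v_\beta=\one$ in the latter identity, we get
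\begin{equation}
\Gamma_{\alpha\alpha}=\Gamma_{\alpha\alpha}^T, \qquad
\Gamma_{\alpha\beta}=c_{\alpha\beta}\,\Gamma_{\beta\alpha}^T, \qquad
c_{\alpha\beta}:=\frac{\one^T\Gamma_{\alpha\beta}\one}{\one^T\Gamma_{\beta\alpha}\one}>0. \label{eq:pair}
\end{equation}
Since no pair is blind, for all but finitely many $s>0$ no block $\Gamma_{\alpha\beta}$ with $\alpha\neq\beta$ has four equal entries. We only consider such values of $s$.

\paragraph{The linear system.} The function $N(m;\gamma):=D(m)f(m;\gamma)$ is polynomial in $m$ and linear in $\gamma$. In $N(m;\gamma)-N(m^T;\gamma)$, replace every product $\xi_\alpha\eta_\alpha$ by $A_\alpha B_\alpha$. The coefficients of the remaining monomials in $\xi,\eta$ form a vector $T(s,A,B)\,\gamma$. The matrix $T$ has $2k$ columns, and is rational in $s$ and polynomial in $A,B$. For positive rates, distinct monomials are distinct powers of $z$, so Eq.\,(\ref{eq:fsym}) is equivalent to
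\begin{equation}
T(s,A,B)\,\gamma=0. \label{eq:T}
\end{equation}
For arbitrary $A,B$, a solution of Eq.\,(\ref{eq:T}) still satisfies Eq.\,(\ref{eq:fsym}) wherever $D\neq0$ and $\xi_\alpha\eta_\alpha=A_\alpha B_\alpha$ for all $\alpha$.

\paragraph{Solution at $A=0$.} Let all $A_\alpha=0$, and let the $B_\alpha$ be small. Write $m=h-\mathcal{B}$, where $\mathcal{B}$ is diagonal with entries $B_\alpha$ at the ends $y_\alpha$, and $h$ is off-diagonal. The constraint is now $\xi_\alpha\eta_\alpha=0$, so either entry of each block of $h$ can be varied freely while the other vanishes. Define
\begin{equation}
\tilde\Gamma:=(I+\Gamma\mathcal{B})^{-1}\Gamma, \qquad
\tilde\gamma:=(I+\Gamma\mathcal{B})^{-1}\gamma, \qquad
\lambda^T:=\one^T(I-\mathcal{B}\tilde\Gamma).
\end{equation}
For small $B$ the entries of $\tilde\Gamma$ and $\lambda$ are positive. From $I-\Gamma m=(I+\Gamma\mathcal{B})(I-\tilde\Gamma h)$ we obtain
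\begin{equation}
f=-\one^T\mathcal{B}\tilde\gamma+\lambda^Th\,\tilde\gamma+\lambda^Th\,\tilde\Gamma h\,\tilde\gamma+O(h^3). \label{eq:dress}
\end{equation}

The matrix $\tilde\Gamma$ also satisfies Eq.\,(\ref{eq:pair}), with constants $\tilde c_{\alpha\beta}$ that tend to $c_{\alpha\beta}$ as $B\to0$. To see this, fix $\alpha\neq\beta$ and switch on $\mathcal{B}$ in two stages. First include only the other edges, obtaining a matrix $\Gamma'$ in place of $\tilde\Gamma$. The blocks of $\mathcal{B}$ are symmetric and of rank at most one. So, by the factorization above, Eq.\,(\ref{eq:Dsym}) holds for $\Gamma'$ and any $m$ with rank-one blocks supported on $\alpha,\beta$. Eq.\,(\ref{eq:pair}) follows for this pair, with some constant $\tilde c_{\alpha\beta}$. It says that, on the four ends concerned, $\Gamma'C$ is symmetric, with $C=\diag(\tilde c_{\alpha\beta},\tilde c_{\alpha\beta},1,1)$. Now include $B_\alpha$ and $B_\beta$. On these four ends $\tilde\Gamma C=\sum_n\Gamma'C\,(-C^{-1}\mathcal{B}\,\Gamma'C)^n$, which is again symmetric.

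Let $\gamma$ solve Eq.\,(\ref{eq:T}) at $A=0$. For $i\in\alpha$ and $j\in\beta$, choose $h=\tau\,\delta_{\bar i}\delta_i^T+\tau'\,\delta_j\delta_{\bar j}^T$. Transposition exchanges $i$ with $\bar i$ and $j$ with $\bar j$, and must leave Eq.\,(\ref{eq:dress}) invariant. The coefficient of $\tau$ gives $\lambda_{\bar i}\tilde\gamma_i=\lambda_i\tilde\gamma_{\bar i}$. So there are numbers $d_\alpha$ such that
\begin{equation}
\tilde\gamma_i=d_\alpha\lambda_i, \qquad i\in\alpha. \label{eq:d}
\end{equation}
Let $R_{ij}:=\tilde\Gamma_{ij}/(\lambda_i\lambda_j)$. The coefficient of $\tau\tau'$, divided by $\lambda_i\lambda_{\bar i}\lambda_j\lambda_{\bar j}$, is $d_\beta R_{ij}+d_\alpha R_{\bar j\bar i}$. Since $R_{ij}=\tilde c_{\alpha\beta}R_{ji}$, its invariance means that
\begin{equation}
(d_\alpha-\tilde c_{\alpha\beta}\,d_\beta)\,(R_{ij}-R_{\bar i\bar j})=0. \label{eq:key}
\end{equation}

We claim that, for each pair of edges, the second factor cannot vanish for all $i,j$ identically in $B$. Keep only $B_\alpha$, write $x,y$ for $x_\alpha,y_\alpha$, and let $\epsilon:=B_\alpha/(1+B_\alpha\Gamma_{yy})$. Then $\tilde\Gamma=\Gamma-\epsilon\,\Gamma\delta_y\delta_y^T\Gamma$ and $\lambda_i=1-\epsilon\Gamma_{yi}$, so that for $j\in\beta$
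\begin{equation}
R_{yj}=\frac{\Gamma_{yj}}{1-\epsilon\Gamma_{yj}}, \qquad
R_{x\bar j}=\frac{\Gamma_{x\bar j}-\epsilon\,\Gamma_{xy}\Gamma_{y\bar j}}{(1-\epsilon\Gamma_{xy})(1-\epsilon\Gamma_{y\bar j})}.
\end{equation}
If these coincide, the orders $\epsilon^0$ and $\epsilon^1$ give
\begin{equation}
\Gamma_{x\bar j}=\Gamma_{yj}, \qquad (\Gamma_{yj}-\Gamma_{y\bar j})(\Gamma_{yj}-\Gamma_{xy})=0 .
\end{equation}
Summing the second equation over the two choices of $j$ gives $(\Gamma_{yj}-\Gamma_{y\bar j})^2=0$. Then $\Gamma_{\alpha\beta}$ has four equal entries, which we have excluded. This proves the claim.

We call $(s,B)$ \emph{regular} if $B$ is small in the above sense and, for every pair of edges, some $R_{ij}-R_{\bar i\bar j}$ is nonzero. These differences are rational in $B$, so regular points accumulate at $B=0$. At a regular point Eq.\,(\ref{eq:key}) gives
\begin{equation}
d_\alpha=\tilde c_{\alpha\beta}\,d_\beta \qquad\text{for all }\alpha,\beta. \label{eq:dd}
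\end{equation}
The map $\gamma\mapsto\tilde\gamma$ is invertible. By Eqs.\,(\ref{eq:d}) and (\ref{eq:dd}), the kernel of $T(s,0,B)$ then has dimension at most one.

\paragraph{Back to positive rates.} There are two cases. Suppose first that the kernel is trivial at some regular point $(s_0,B)$. Then some minor of $T(s_0,A,B)$ of order $2k$ is a nonzero polynomial in the visible rates, and we take it as $\mathcal{P}$. Where $\mathcal{P}\neq0$, the positive vector $\gamma(s_0)$ cannot solve Eq.\,(\ref{eq:T}). No ensemble satisfies the FT there, and the theorem holds.

Otherwise Eq.\,(\ref{eq:dd}) has a nonzero solution at every regular point. This requires $\tilde c_{\alpha\beta}=\tilde c_{\alpha1}/\tilde c_{\beta1}$, and letting $B\to0$ gives $c_{\alpha\beta}=c_{\alpha1}/c_{\beta1}$. By Eq.\,(\ref{eq:pair}), the positive vector
\begin{equation}
\gamma^0_i:=c_{\alpha1}, \qquad i\in\alpha,
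\end{equation}
satisfies Eq.\,(\ref{eq:adm}). By Sec.\,\ref{suff} it solves Eq.\,(\ref{eq:T}) for all positive rates. Choose a minor of $T$ of order $2k-1$ that is nonzero at a regular point $(s_0,B)$, and let $\mathcal{P}$ be its value at $s_0$ as a function of the rates. Where $\mathcal{P}\neq0$, this minor vanishes for only finitely many $s$. For all but finitely many $s$, the kernel is therefore spanned by $\gamma^0(s)$. If $p$ satisfies the FT, then $\gamma(s)$ is a multiple of $\gamma^0(s)$ and satisfies Eq.\,(\ref{eq:adm}). By continuity it does so for all $s>0$. This completes the proof of Theorem~\ref{th:nec}.

\subsection{Generic networks and uniqueness of the ensemble}

We finally prove Theorem~\ref{th:top}. Expanding a cofactor over permutations gives
\begin{equation}
\det(s-\Hd)\,G_{xy}(s)=\sum_{\omega:\,y\to x}w(\omega)\,\Delta_\omega(s). \label{eq:paths}
\end{equation}
The sum runs over hidden paths, $w(\omega)$ is the product of the rates along $\omega$, and $\Delta_\omega$ is the principal minor of $s-\Hd$ on the states outside $\omega$. If the path is unique, $G_{xy}/G_{yx}$ does not depend on $s$, and equals its limit $\pi_x/\pi_y$ at $s=0$. If this is so for all visible states, $\pi$ is admissible.

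For the converse we establish two facts about any states $x\neq y$. By the matrix-tree theorem, $\pi$ is proportional to a vector $\varpi$ of polynomials in the hidden rates. Each fact then amounts to the nonvanishing of a polynomial in those rates. So it holds almost everywhere as soon as it holds for one choice, in which some rates may be zero.

\paragraph{(i) If two hidden paths join $x$ and $y$, then generically $G_{xy}\varpi_y\not\equiv G_{yx}\varpi_x$.} Let $\omega$ be a shortest path. Any other path first leaves $\omega$ towards a state outside it, and later rejoins it. Let $\omega'$ be $\omega$ with this one detour. Keep only the edges of a connected spanning subgraph that contains $\omega\cup\omega'$ and no further cycle. Choose its rates so that the cycle has nonzero affinity, and so that a state of the detour has a very large escape rate. The monic polynomials $\Delta_\omega$ and $\Delta_{\omega'}$ then differ in their degree or in their subleading coefficient, hence they are linearly independent. By Eq.\,(\ref{eq:paths}), $G_{xy}/G_{yx}$ could be constant only if the affinity vanished.

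\paragraph{(ii) Let $r:=\varpi_y\delta_x-\varpi_x\delta_y$. Generically, $r^TG(s)\,q\equiv0$ only if $q\propto\pi$.} The rows $r^T\Hd^l$, $l\geq0$, all annihilate $\pi$, so we must show that they have rank $|X|-1$. First let the graph be a chain from $x$ to $y$, and set the rate out of $y$ to zero. Then $r\propto\delta_x$, and the rows with $l\leq|X|-2$ form a triangular array of full rank. Hence the property also holds for some positive rates on the chain.

In a general graph, start from such a chain and add the other states one at a time. Give a new state $n$ a single transition, of rate $\kappa$, towards a neighbor $o$ that is already present. This multiplies $\varpi$ by $\kappa$, with $\varpi_n=0$. With primes referring to the previous network,
\begin{equation}
r^TG(s)\,q=\kappa\,r'^{\,T}G'(s)\Big(q'+\frac{\kappa\,q_n}{s+\kappa}\,\delta_o\Big).
\end{equation}
By induction $r'^{\,T}G'(s)\,\delta_o\not\equiv0$, because $\delta_o$ is not proportional to $\pi'$. Choose $\kappa$ so that $-\kappa$ is neither a zero of this function nor a pole of $G'$. If the expression vanishes identically, its residue at $s=-\kappa$ gives $q_n=0$, and then $q'\propto\pi'$. This proves (ii).

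\medskip
Now take generic hidden rates. There is no blind pair, since otherwise some $q=\delta_j$ would contradict (ii) for the two ends of a visible edge. By (ii) again, Eq.\,(\ref{eq:B}) forces $p=\pi$. By (i), Eq.\,(\ref{eq:R}) then forces the hidden paths between visible states to be unique. Theorem~\ref{th:top} now follows from Theorem~\ref{th:nec}. In particular, for a complete set of chords with generic rates, the ensemble of Ref.\,\cite{pe} is the only one that satisfies the FT at any positive time.

\section{\label{ex2}Example: a molecule with a hidden driven cycle revisited}

In the network of Eq.\,(\ref{eq:ladder}) the stalling state is the same on the two layers, so $Q_\alpha=\ln(a_\alpha/b_\alpha)$. By Theorem~\ref{th:suff}, starting from the uniform ensemble,
\begin{equation}
\frac{P_t(J_1,J_2)}{P_t(-J_1,-J_2)}=\Big(\frac{a_1}{b_1}\Big)^{J_1}\Big(\frac{a_2}{b_2}\Big)^{J_2}
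\end{equation}
at all times, for all visible rates and all $\mu$. The relation carries no trace of the hidden entropy production, which is infinite for $\mu=0$.

The two edges are not a blind pair, since $2_+$ is at hidden distance one from $1_+$ and two from $1_-$. The stalling state is not admissible. By Theorem~\ref{th:nec}, for almost all visible rates it violates the FT at every $t>0$, whatever affinities one tries. The exceptional rates cannot be dropped from the statement. For $a_\alpha=b_\alpha$, exchanging the two layers is a symmetry that reverses both currents, and the stalling state gives $P_t(\bo{J})=P_t(-\bo{J})$.

A variant shows that an asymptotic FT for two currents need not have any transient counterpart, in contrast with Sec.\,\ref{aff}. Delete $0_-$ and the edges of the lower triangle, add a hidden edge parallel to $e_2$, and let all rates be arbitrary positive numbers. Now $\chi$ depends on $z_1$ only through the product
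\begin{equation}
(w_{1_+1_-}+a_1z_1)(w_{1_-1_+}+b_1/z_1).
\end{equation}
This is invariant under the involution with $e^{F_1}=a_1w_{1_-1_+}/(b_1w_{1_+1_-})$, and the same argument applies to $z_2$. So the asymptotic FT holds for all rates. However, two hidden paths join $1_+$ and $2_+$. By Theorem~\ref{th:top}, for generic rates no initial ensemble makes the FT exact at any positive time.

\section{Conclusions}

We have reduced the transient FT for marginal currents to two linear conditions on the initial ensemble, Eqs.\,(\ref{eq:B}) and (\ref{eq:R}). Completeness of the currents, hidden detailed balance and stationarity of the preparation can all fail while the FT remains exact. What is needed is that the hidden network, as seen from the visible states, satisfies detailed balance at each Laplace frequency with respect to the evolving ensemble. For generic hidden rates this leaves only the stalling state, on graphs with a unique hidden path between any two visible states.

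Some questions remain open. For two or more currents we have not classified the relations that hold at exceptional visible rates, such as those due to spatial symmetries. In the presence of blind pairs, the classification in the Appendix covers only ensembles that do not depend on the visible rates. Finally, the converse relies on each current being carried by a single edge with stationary rates. Currents that add up several edges, as in chemical reaction networks, would require further arguments.

\appendix

\section{\label{appendix}Networks with blind pairs}

Here we drop the hypothesis on blind pairs and fix an ensemble $p$. The answer is expressed through the matrix $S_{ij}=G_{ij}/g_i$ of Sec.\,\ref{suff}.

Consider more generally a square matrix $S$ of nonzero rational functions of $s$. Its indices are grouped into \emph{units}, which are either edges (two indices) or points (one index). A \emph{module} is a union $U$ of units such that, for each $j\notin U$, neither $S_{ij}$ nor $S_{ji}$ depends on $i\in U$. The whole index set is a module. To \emph{collapse} $U$ is to replace it by one point, which inherits these common entries and has diagonal entry $1$. We call $S$ \emph{collapsible} if it can be reduced to one point by successively collapsing modules, each of which either consists of points only or carries a symmetric submatrix.

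\begin{theorem}
For any irreducible $\Hd$ and any fixed $p$, the following are equivalent.
\begin{itemize}
\item[(a)] On a set of visible rates of positive measure, Eq.\,(\ref{eq:ft}) holds for some $t>0$ and some $\bo{F}$.
\item[(b)] For all visible rates, Eq.\,(\ref{eq:ft}) holds at all times with $\bo{F}=\bo{Q}$.
\item[(c)] Eq.\,(\ref{eq:B}) holds and $S$ is collapsible.
\end{itemize}
\end{theorem}

We use Loewy's theorem \cite{loewy}. Let $Y$ be an irreducible matrix of order at least four over a field. Suppose that, for each partition of its indices into two parts of size at least two, one of the two off-diagonal blocks has rank at least two. Then every matrix with the same principal minors as $Y$ is diagonally similar to $Y$ or to $Y^T$.

Call $S$ \emph{even} if the function in Eq.\,(\ref{eq:phi}) satisfies $\phi_S(M)=\phi_S(M^T)$ for all block-diagonal $M$ with one block of rank at most one on each unit. Assume (a). By Secs.\,\ref{one} and \ref{aff}, Eq.\,(\ref{eq:Dsym}) holds and $\bo{F}=\bo{Q}$. Eq.\,(\ref{eq:T}) is polynomial in the rates, so it holds for all of them. Keeping a single edge, Eq.\,(\ref{eq:single}) gives Eq.\,(\ref{eq:B}), and then $S$ is even by Eq.\,(\ref{eq:phi}). Conversely, Eq.\,(\ref{eq:B}) and evenness imply (b), and (b) implies (a). It remains to show that $S$ is even if and only if it is collapsible.

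Let $U$ be a module, $S_U$ its submatrix, and $S/U$ the collapsed matrix. In the series Eq.\,(\ref{eq:phi}), sum over each maximal run of consecutive indices in $U$. The run contributes a factor $\varphi:=\phi_{S_U}(M_U)$, while a point of weight $\nu$ contributes $\nu/(1-\nu)$. So $\phi_S$ equals $\phi_{S/U}$ evaluated with weight $\nu=\varphi/(1+\varphi)$ on the new point. Hence $S$ is even if $S_U$ and $S/U$ are. Conversely, let $S$ be even. Setting $M=0$ outside $U$ shows that $S_U$ is even. Then so is $S/U$, because $\nu$ is a nonconstant function of $M_U$, invariant under transposition.

Symmetric matrices are even by Sec.\,\ref{suff}, and matrices on points are even because $M=M^T$. Thus collapsible matrices are even. For the converse we use induction on the number of indices, collapsing a minimal module with at least two indices. A module of a module is a module. It therefore suffices to show that \emph{an even matrix with no proper module of two or more indices is symmetric, or consists of points only.}

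Write $M_\alpha=\tau_\alpha u_\alpha v_\alpha^T$ with $\one^Tu_\alpha=\one^Tv_\alpha=1$. Let $K_{\alpha\beta}:=v_\alpha^TS_{\alpha\beta}u_\beta$, and let $K^\dagger$ be obtained by exchanging $u$ and $v$. We work over the field of rational functions of $s$ and of the free entries of $u,v$. With $\tau=\diag(\tau_\alpha)$,
\begin{equation}
\phi_S(M)=\one^T\tau\,(I-K\tau)^{-1}\one .
\end{equation}
The denominator $\det(I-K\tau)$ is affine in each $\tau_\alpha$. It is irreducible, since a factorization would separate two variables $\tau_\alpha,\tau_\beta$ and force $K_{\alpha\beta}K_{\beta\alpha}=0$. It does not cancel, since with one variable $\phi_S=\tau_\alpha/(1-K_{\alpha\alpha}\tau_\alpha)$. The same holds for $K^\dagger$, and both denominators equal $1$ at $\tau=0$. So evenness implies that numerators and denominators agree separately. Up to signs, their coefficients are the principal minors of the bordered matrices
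\begin{equation}
Y=\begin{pmatrix}0&\one^T\\ \one&K\end{pmatrix}, \qquad
Y^\dagger=\begin{pmatrix}0&\one^T\\ \one&K^\dagger\end{pmatrix}.
\end{equation}

We claim that $K^\dagger=K$ or $K^\dagger=K^T$. With one unit this is immediate. With two units the minors fix the diagonal, $K_{12}K_{21}$ and $K_{12}+K_{21}$, and the claim follows. With three or more units, suppose that a partition violates Loewy's hypothesis, and let $U$ be the part that does not contain the border. A block of rank one that contains a column of ones has equal rows, and likewise for its transpose. So $K_{\alpha\beta}=K_{\alpha'\beta}$ and $K_{\beta\alpha}=K_{\beta\alpha'}$ for $\alpha,\alpha'\in U$ and $\beta\notin U$. Specializing $u,v$ to unit vectors shows that $U$ is a proper module, which is excluded. Hence Loewy's theorem applies. The border forces the diagonal similarity to be scalar, and the claim is proven.

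If $K^\dagger=K^T$, then $u_\alpha^TS_{\alpha\beta}v_\beta=v_\beta^TS_{\beta\alpha}u_\alpha$ identically, so $S$ is symmetric. Otherwise there are at least two units and $K^\dagger=K$. For $\alpha\neq\beta$, the two sides of $v_\alpha^TS_{\alpha\beta}u_\beta=u_\alpha^TS_{\alpha\beta}v_\beta$ depend on disjoint variables, so all entries of $S_{\alpha\beta}$ are equal. Every unit is then a proper module, hence a point. This completes the proof.

The additional cases do occur. Take the complete hidden graph on $\{0,x_1,y_1,x_2,y_2\}$, with unit rates except for $w_{x_10}=w_{y_10}=\mu\neq1$, and let $p=\pi$. Exchanging the ends of either visible edge is a symmetry of $\Hd$. So each edge is a symmetric module, $S$ is collapsible, and the FT holds. Eliminating state $0$ as in Sec.\,\ref{ex1} shows that Eq.\,(\ref{eq:R}) fails.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

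\bibitem{lebowitz} Lebowitz J. L. and Spohn H., {\it A Gallavotti-Cohen-type symmetry in the large deviation functional for stochastic dynamics}, 1999 J. Stat. Phys. {\bf 95}, 333.

\bibitem{andrieux} Andrieux D. and Gaspard P., {\it Fluctuation theorem for currents and Schnakenberg network theory}, 2007 J. Stat. Phys. {\bf 127}, 107.

\bibitem{schnak} Schnakenberg J., {\it Network theory of microscopic and macroscopic behavior of master equation systems}, 1976 Rev. Mod. Phys. {\bf 48}, 571.

\bibitem{cuetara} Bulnes Cuetara G., Esposito M. and Imparato A., {\it Exact fluctuation theorem without ensemble quantities}, 2014 Phys. Rev. E {\bf 89}, 052119.

\bibitem{pe} Polettini M. and Esposito M., {\it Transient fluctuation theorems for the currents and initial equilibrium ensembles}, 2014 J. Stat. Mech. P10033.

\bibitem{rao} Rao R. and Esposito M., {\it Detailed fluctuation theorems: A unifying perspective}, 2018 Entropy {\bf 20}, 635.

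\bibitem{shiraishi} Shiraishi N. and Sagawa T., {\it Fluctuation theorem for partially masked nonequilibrium dynamics}, 2015 Phys. Rev. E {\bf 91}, 012130.

\bibitem{marginal} Polettini M. and Esposito M., {\it Effective thermodynamics for a marginal observer}, 2017 Phys. Rev. Lett. {\bf 119}, 240601.

\bibitem{effective} Polettini M. and Esposito M., {\it Effective fluctuation and response theory}, 2019 J. Stat. Phys. {\bf 176}, 94.

\bibitem{beat} Harunari P. E., Garilli A. and Polettini M., {\it Beat of a current}, 2023 Phys. Rev. E {\bf 107}, L042105.

\bibitem{garilli} Garilli A., Harunari P. E. and Polettini M., {\it Fluctuation relations for a few observable currents at their own beat}, 2023 arXiv:2312.07505.

\bibitem{jia} Jia C., Jiang D. and Qian M., {\it Cycle symmetries and circulation fluctuations for discrete-time and continuous-time Markov chains}, 2014 arXiv:1407.1263.

\bibitem{pietzonka} Pietzonka P., Guioth J. and Jack R. L., {\it Cycle counts and affinities in stochastic models of non-equilibrium systems}, 2021 arXiv:2107.14119.

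\bibitem{jiang} Jiang Y., Wu B. and Jia C., {\it Large deviations and fluctuation theorems for cycle currents defined in the loop-erased and spanning tree manners: a comparative study}, 2022 arXiv:2204.01948.

\bibitem{barato} Barato A. C. and Chetrite R., {\it On the symmetry of current probability distributions in jump processes}, 2012 J. Phys. A: Math. Theor. {\bf 45}, 485002.

\bibitem{faggionato} Faggionato A. and Silvestri V., {\it Random walks on quasi one dimensional lattices: large deviations and fluctuation theorems}, 2014 arXiv:1401.2256.

\bibitem{pemmasani} Pemmasani A., {\it What the occupation law of a finite Markov chain determines: time reversal and principal minors}, 2026 arXiv:2611.14587.

\bibitem{busiello} Busiello D. M., Liang S. and Pigolotti S., {\it Non-equilibrium symmetry of cyclic first-passage times}, 2026 arXiv:2601.18136.

\bibitem{meer} van der Meer J., Ertel B. and Seifert U., {\it Thermodynamic inference in partially accessible Markov networks: A unifying perspective from transition-based waiting time distributions}, 2022 Phys. Rev. X {\bf 12}, 031025.

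\bibitem{harunari} Harunari P. E., Dutta A., Polettini M. and Rold\'an \'E., {\it What to learn from a few visible transitions' statistics?}, 2022 Phys. Rev. X {\bf 12}, 041026.

\bibitem{loewy} Loewy R., {\it Principal minors and diagonal similarity of matrices}, 1986 Linear Algebra Appl. {\bf 78}, 23.

\end{thebibliography}

\end{document}
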